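\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eg}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\seg}[1]{[\![#1]\!]}
\newcommand{\oseg}[1]{\mathopen{]\!]}#1\mathclose{[\![}}
\newcommand{\cq}{\hfill$\square$\medskip}
\newcommand{\proof}{\noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf A SHORT PROOF OF LE GALL'S THEOREM\\ ON THE TOPOLOGY OF SCALING LIMITS\\ OF PLANAR MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Gall proved that every subsequential Gromov-Hausdorff limit of rescaled uniform $2p$-angulations is the quotient of the Continuum Random Tree by an explicit equivalence relation, defined in terms of Brownian labels. We give a short proof of this theorem. The geometric part of the argument is reduced to one separation lemma. The probabilistic part is reduced to three estimates, which we derive from classical properties of linear Brownian motion, without exit measures, the special Markov property or the computation of an exponent for the Brownian snake. The value $4$ of the Hausdorff dimension is obtained as a by-product.
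\end{abstract}

\section{Introduction}

This article gives a new proof of the theorem of Le Gall \cite{LG07} that determines the topology of the scaling limits of large random planar maps. Much of the theory of the Brownian sphere rests on this theorem, whose original proof combines a detailed analysis of discrete geodesics with fine properties of the Brownian snake. We will see that most of this can be avoided.

Fix an integer $p\geq 2$. A rooted $2p$-angulation is a connected graph embedded in the sphere, taken up to orientation-preserving homeomorphisms, in which all faces have degree $2p$ and one oriented edge is distinguished. The origin of this edge is the root vertex. Let $M_n$ be chosen uniformly among the rooted $2p$-angulations with $n$ faces. We write $\mm_n$ for its vertex set and $d_n$ for its graph distance, and we put $\kappa_p=(9/(4p(p-1)))^{1/4}$.

The limit is built from the Continuum Random Tree $\T$, whose vertices carry Brownian labels. We root $\T$ at the vertex of minimal label, and we denote by $\ov Z$ the labels shifted so that this minimum is $0$. For $a,b\in\T$, let $D^\circ(a,b)=\ov Z_a+\ov Z_b-2m$, where $m$ is the smallest label met when going around the tree from $a$ to $b$, the route being chosen to make $m$ as large as possible. Let $D^*$ be the largest pseudo-metric below $D^\circ$.

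Le Gall's theorem (\cite{LG07}, Theorem 3.4, which is Theorem \ref{main} below) states that, from any sequence of integers tending to infinity, one can extract a subsequence along which, for a suitable coupling,
$$(\mm_n,\kappa_p\,n^{-1/4}d_n)\longrightarrow(\T/\!\approx,D)\qquad\hbox{a.s.}$$
in the Gromov-Hausdorff sense. Here $D\leq D^*$ is a random pseudo-metric on $\T$, and
$$a\approx b\iff D(a,b)=0\iff D^*(a,b)=0\iff D^\circ(a,b)=0.$$
As a consequence, the topology of the limit depends neither on $p$ nor on the subsequence.

The difficulty is to show that $D(a,b)=0$ implies $D^\circ(a,b)=0$, and our argument runs as follows. Suppose that $D(a,b)=0$, and let $z$ be the common label of $a$ and $b$. Take two points $u$ and $v$ on opposite sides of the segment of $\T$ between $a$ and $b$, such that labels stay above $z$ on the segment between $u$ and $v$. A very short path of the map from $a$ to $b$ cannot cross the latter segment. It must then cross a geodesic leading from $u$ or from $v$ to the root, so that
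$$D(a,u)\leq \ov Z_u-z\qquad\hbox{or}\qquad D(a,v)\leq \ov Z_v-z.$$
Since $u$ and $v$ can be varied independently, one of these inequalities holds for {\it all} admissible points on its side. If $D^\circ(a,b)>0$, each side carries a subtree whose labels go down through the level $z$. In such a subtree, the admissible points with label at most $z+5\ve$ have mass at least $\ve^{15/4}$. This is impossible, because all balls of radius $\ve$ have mass at most $\ve^{4-o(1)}$.

The general strategy is that of \cite{LG07}: a wrong identification would pull a large part of a subtree into a small ball, and invariance under re-rooting forbids this. The compactness argument of Section 3 is also taken from \cite{LG07}, and is included for completeness. The proof becomes simpler at four places.
\begin{itemize}
\item In \cite{LG07} (Lemmas 2.1 and 4.1, Propositions 4.2 and 4.3), a discrete geodesic is followed through subtrees of the discrete tree, and the case where $a$ is an ancestor of $b$ is treated separately. The alternative displayed above replaces this analysis. It holds in the limit space and makes no reference to the genealogy.
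\item Lemma 2.4 of \cite{LG07} gives the lower bound $\ve^2$ for the mass of admissible points, by means of exit measures, the special Markov property, large deviations and a continuous-state branching process. Any exponent below $4$ is enough for us, and a first moment bound gives $15/4$.
\item In exchange, we need an upper bound for all balls. This bound is due to Le Gall \cite{LG10} (Section 6), who derived the underlying moment estimate from explicit formulas for the conditioned Brownian tree. We obtain it by a repeated trials argument. The moment estimates of \cite{LGW} and the results of \cite{MaMi} on distance profiles, which are both used in \cite{LG07}, are then not needed.
\item Lemma 2.2 of \cite{LG07} shows that the Brownian snake has no increase point, through the computation of an exponent. We only have to examine countably many points, and the divergence of one integral settles the matter. We do not recover the full lemma, which has other uses.
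\end{itemize}
No result of \cite{LG07} is used. Apart from textbook material, we rely only on the bijection of \cite{BDG}, on the invariance principle for the associated labeled trees, and on the re-rooting properties of the labeled Continuum Random Tree. These results are stated in Section 2.

Let us turn to related work. The study of distances in large maps through labeled trees goes back to Chassaing and Schaeffer \cite{CS}, and the Brownian map was introduced by Marckert and Mokkadem \cite{MaMo}. The limit above is homeomorphic to the sphere \cite{LGP,Mi08}. It is now known that $D=D^*$ (see \cite{LG13}, and \cite{Mi13} for $p=2$), but the proofs of this fact use the theorem under discussion. The other proofs of the identification theorem for Brownian limits that we know of, such as Bettinelli's in positive genus \cite{Be}, adapt the argument of \cite{LG07}. For maps with large faces, Curien, Miermont and Riera \cite{CMR} found a different method, which depends on the presence of macroscopic faces. Our separation lemma is a variant of the cactus bound (see \cite{CLGM} and \cite{LG13}, Proposition 3.1), of which a sharpened form is used in \cite{CMR}. The idea that a thin set of times should miss the endpoints of long excursions, which underlies our first moment bound, also appears in Section 5 of \cite{LG10}.

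Section 2 collects the preliminaries and states our three estimates. In Section 3 we state the theorem, prove its first part and bound the volume of balls. Section 4 identifies the zero set of $D$. The three estimates are proved in Section 5, and Section 6 deals with the Hausdorff dimension.

\section{Preliminaries}

\subsection{Planar maps and mobiles}

The bijection of Bouttier, Di Francesco and Guitter \cite{BDG} encodes $M_n$ by a $p$-mobile. This is a plane tree with $n$ black vertices (those of odd generation), each having $p-1$ children, and whose white vertices (those of even generation) carry positive integer labels. The root has label $1$, and labels decrease by at most one at each clockwise step around a black vertex. List the white vertices, with repetitions, as they are met along the contour of the tree: $v_0,v_1,\ldots,v_{pn}=v_0$. Let $2C^n_i$ be the generation of $v_i$ and let $V^n_i$ be its label. The pair $(C^n,V^n)$ determines $M_n$, and we will use only the following properties.
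\begin{description}
\item[(M1)] The increments of $C^n$ belong to $\{-1,0,1\}$. If $i\leq j$ and $v_i=v_j$, then $C^n_i=C^n_j=\min_{[i,j]}C^n$. If $j\geq i+2$ and $C^n_i=C^n_j<C^n_k$ for all $i<k<j$, then $v_i=v_j$.
\item[(M2)] We have $V^n_0=V^n_{pn}=1$ and $V^n_{i+1}\geq V^n_i-1$. The set $\mm_n$ consists of the white vertices and of the root vertex $\partial$ of the map, and $d_n(\partial,v_i)=V^n_i$.
\item[(M3)] The edges of $M_n$ are indexed by $i\in\{0,\ldots,pn-1\}$. If $V^n_i=1$, edge $i$ joins $v_i$ to $\partial$. Otherwise it joins $v_i$ to $v_j$, where $j$, the {\it successor} of $i$, is the first index after $i$ such that $V^n_j=V^n_i-1$.
\end{description}
Write $d_n(i,j)=d_n(v_i,v_j)$. If $i\leq j$ and $m=\min_{[i,j]}V^n$, then
\begin{equation}\label{upper}
d_n(i,j)\leq V^n_i+V^n_j-2m+2.
\end{equation}
For $m=1$, it suffices to pass through $\partial$. For $m\geq2$, the iterated successors of $i$ and of $j$ both reach the first index after $j$ with label $m-1$, in $V^n_i-m+1$ and $V^n_j-m+1$ steps respectively.

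\subsection{Real trees}

Let $\Sc$ be the circle obtained by gluing the endpoints of $[0,1]$, and let $\lambda$ be Lebesgue measure on $\Sc$. For $s,t\in\Sc$, we denote by $[s,t]$ the closed arc from $s$ to $t$ in the positive direction, and by $(s,t)$ the open arc.

If $g:[0,1]\to\R_+$ is continuous and $g(0)=g(1)=0$, the formula
$$d_g(s,t)=g(s)+g(t)-2\min_{s\wedge t\leq r\leq s\vee t}g(r)$$
defines a pseudo-metric on $\Sc$, and the quotient metric space $\T_g$ is a compact real tree (\cite{DuLG}, Theorem 2.1). We write $\pi$ for the canonical projection, whatever the coding function. The tree is rooted at $\pi(0)$, and $\pi(s)$ is an ancestor of $\pi(t)$ exactly when $g(s)$ is the minimum of $g$ between $s$ and $t$. For every $q\in\Sc$, the rotated pseudo-metric $d_g(q+\cdot,q+\cdot)$ is the one coded by the function $d_g(q,q+\cdot)$ (\cite{DuLG}, Lemma 2.2). Thus rotating the circle amounts to changing the root.

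The segment between $a$ and $b$ in the tree is denoted by $\seg{a,b}$, and by $\oseg{a,b}$ when its endpoints are removed. It is contained in every path-connected set that contains $a$ and $b$. The {\it foot} of a point $x$ on $\seg{a,b}$ is the unique point common to $\seg{a,b}$, $\seg{a,x}$ and $\seg{x,b}$. For distinct $u,v\in\Sc$, we have
\begin{equation}\label{arcs}
\pi([u,v])\cap\pi([v,u])=\seg{\pi(u),\pi(v)}.
\end{equation}
The inclusion $\supset$ follows from path-connectedness. For the other one, rotate the circle so that $u=0$, and note that $\pi(s)$ is an ancestor of $\pi(v)$ whenever $s\leq v\leq t$ and $d_g(s,t)=0$.

\subsection{Brownian trees}

Let $\eg$ be a normalized Brownian excursion. Given $\eg$, let $(Z_t)_{0\leq t\leq1}$ be the continuous centered Gaussian process such that $Z_0=0$ and $Z_s-Z_t$ has variance $d_\eg(s,t)$. Almost surely, $\eg$ and $Z$ are H\"older continuous with any exponents less than $1/2$ and $1/4$ respectively, and $Z$ induces a continuous function on $\T_\eg$. Since the local minima of $\eg$ are distinct, a point of $\T_\eg$ has at most three preimages in $\Sc$.

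The {\it rotation} of $(\eg,Z)$ by $q\in\Sc$ is the pair $(d_\eg(q,q+t),Z_{q+t}-Z_q)_{0\leq t\leq 1}$. We need two known facts.
\begin{description}
\item[(R1)] For each fixed $q$, the rotation of $(\eg,Z)$ by $q$ has the same law as $(\eg,Z)$ (\cite{MaMo}, Proposition 4.9, or \cite{LGW}, Theorem 2.3).
\item[(R2)] Almost surely, $Z$ attains its minimum at a single time $s_*$ (\cite{LGW}, Proposition 2.5).
\end{description}
Let $(\ov\eg,\ov Z)$ be the rotation of $(\eg,Z)$ by $s_*$, so that $\ov Z\geq0=\ov Z_0$. We set $\T=\T_{\ov\eg}$, and we regard $\ov Z$ as a function on $\Sc$ or on $\T$, as convenient.

We can now state our three estimates, whose proofs are given in Section 5. The first one says that little time is spent near the minimal label.

\begin{lemma}\label{nearmin}
For every $\gamma\in(0,4)$ and every integer $k\geq1$, there is a constant $K$ such that, for all $\ve>0$,
$$E\big[\lambda(\{t:\ov Z_t\leq\ve\})^k\big]\leq K\ve^{\gamma k}.$$
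\end{lemma}

The second one says that a subtree cannot cross a level through too narrow a passage.

\begin{lemma}\label{crossing}
The following holds almost surely. Let $\alpha,\beta\in\Sc$ satisfy $\pi(\alpha)=\pi(\beta)=c$, let $z$ satisfy $\min_{[\alpha,\beta]}\ov Z<z<\ov Z_c$, and set
$$A=\{t\in[\alpha,\beta]:\ov Z>z\hbox{ on }\seg{c,\pi(t)}\}.$$
Then, for all sufficiently small $\ve\in\{2^{-k}:k\geq1\}$,
$$\lambda(\{t\in A:\ov Z_t\leq z+5\ve\})\geq\ve^{15/4}.$$
\end{lemma}

The third one provides low labels next to a local minimum along a segment.

\begin{lemma}\label{locmin}
Almost surely, the following holds for all $s,t\in\Sc$ such that $a=\pi(s)$ and $b=\pi(t)$ are distinct. The function $\ov Z$ is not constant on $\seg{a,b}$. Moreover, if the restriction of $\ov Z$ to $\seg{a,b}$ has a local minimum at $c\in\oseg{a,b}$, and if $c'\in\seg{a,b}\setminus\{c\}$, there exists $w\in[s,t]$ such that $\ov Z_w<\ov Z_c$ and the foot of $\pi(w)$ on $\seg{a,b}$ belongs to $\oseg{c,c'}$.
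\end{lemma}

\subsection{The invariance principle}

Extend $C^n$ and $V^n$ to $[0,pn]$ by linear interpolation, and set, for $t\in[0,1]$,
$$C_{(n)}(t)=\frac12\sqrt{\frac p{p-1}}\;n^{-1/2}\,C^n_{pnt},\qquad V_{(n)}(t)=\kappa_p\,n^{-1/4}\,V^n_{pnt}.$$
The next result is due to Le Gall for $p=2$ (\cite{LG06}, Theorem 2.1) and to Weill in general (\cite{We}, Theorem 3.3). It concerns labeled trees only, and is also the starting point of \cite{LG07}.

\begin{theorem}\label{invar}
The pair $(C_{(n)},V_{(n)})$ converges in distribution to $(\ov\eg,\ov Z)$ in $C([0,1],\R^2)$.
\end{theorem}

\section{Main results}

Extend $d_n(i,j)$ to $[0,pn]^2$ by bilinear interpolation, and set
$$D_{(n)}(s,t)=\kappa_p\,n^{-1/4}\,d_n(pns,pnt),\qquad s,t\in[0,1].$$
Let $\omega_n$ be the modulus of continuity of $V_{(n)}$. By (\ref{upper}) and the triangle inequality,
$$|D_{(n)}(s,t)-D_{(n)}(s',t')|\leq4\,\omega_n(\delta+1/n)+4\kappa_p\,n^{-1/4}$$
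whenever $|s-s'|\leq\delta$ and $|t-t'|\leq\delta$. As $D_{(n)}(0,0)=0$, Theorem \ref{invar} shows that the laws of the $D_{(n)}$ are tight in $C([0,1]^2,\R)$. Any sequence of integers tending to infinity therefore has a subsequence along which
\begin{equation}\label{basic}
(C_{(n)},V_{(n)},D_{(n)})\longrightarrow(\ov\eg,\ov Z,D)
\end{equation}
in distribution, for some continuous process $D$. From now on, $n$ runs through an arbitrary sequence along which (\ref{basic}) holds. By Skorokhod's representation theorem, we assume that the convergence is almost sure, in the uniform norm. For $s,t\in[0,1]$, put
$$D^\circ(s,t)=\ov Z_s+\ov Z_t-2\min_{s\wedge t\leq r\leq s\vee t}\ov Z_r.$$

\begin{proposition}\label{propD}
Almost surely, $D$ is a pseudo-metric on $\Sc$, and for all $s,t$:
\begin{description}
\item[\rm(i)] $D(s,t)\leq D^\circ(s,t)$;
\item[\rm(ii)] $D(0,t)=\ov Z_t$, and therefore $|\ov Z_s-\ov Z_t|\leq D(s,t)$;
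\item[\rm(iii)] if $\pi(s)=\pi(t)$, then $D(s,t)=0$.
\end{description}
\end{proposition}

\proof The pseudo-metric property passes to the limit in (\ref{basic}), and $D(0,1)=0$ because $v_0=v_{pn}$. Property (i) comes from (\ref{upper}), and (ii) from the bound $|d_n(0,i)-V^n_i|\leq1$.

Since points of $\T$ have finitely many preimages, it is enough to prove (iii) when $s<t$ and $\ov\eg>\ov\eg_s=\ov\eg_t$ on $(s,t)$. Let $h_n$ be the larger of the values of $C^n$ at $\lfloor pns\rfloor$ and $\lfloor pnt\rfloor$, and let $k_n=\lfloor pn(s+t)/2\rfloor$. For large $n$ we have $C^n_{k_n}>h_n$. Let $i_n$ be the last index before $k_n$, and $j_n$ the first index after $k_n$, at which $C^n$ equals $h_n$. Then $v_{i_n}=v_{j_n}$ by (M1). Every limit point of $i_n/(pn)$ is a time in $[s,(s+t)/2]$ where $\ov\eg$ equals $\ov\eg_s$, so $i_n/(pn)\to s$. Likewise $j_n/(pn)\to t$, and $D(s,t)=0$ follows. \cq

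By (iii), $D$ induces a pseudo-metric on $\T$. We write $a\approx b$ when $D(a,b)=0$. For $a,b\in\T$, define
\begin{align*}
D^\circ(a,b)&=\inf\{D^\circ(s,t):\pi(s)=a,\ \pi(t)=b\},\\
D^*(a,b)&=\inf\Big\{\sum_{i=1}^kD^\circ(a_{i-1},a_i):k\geq1,\ a_0=a,\ a_1,\ldots,a_{k-1}\in\T,\ a_k=b\Big\}.
\end{align*}
Property (i) and the triangle inequality give $D\leq D^*\leq D^\circ$ on $\T\times\T$.

\begin{theorem}[Le Gall \cite{LG07}]\label{main}
Almost surely,
$$(\mm_n,\kappa_p\,n^{-1/4}d_n)\longrightarrow(\T/\!\approx,D)$$
for the Gromov-Hausdorff distance. Furthermore, almost surely, the following are equivalent for all $a,b\in\T$:
$${\rm(i)}\ D(a,b)=0;\qquad{\rm(ii)}\ D^*(a,b)=0;\qquad{\rm(iii)}\ D^\circ(a,b)=0.$$
\end{theorem}

\noindent{\bf Remark.} The bound $D^*(\pi(s),\pi(t))\leq D^\circ(s,t)$ shows that $(\T/\!\approx,D^*)$ is a continuous image of $\Sc$, hence is compact. The identity map from this space to $(\T/\!\approx,D)$ is a continuous bijection, and is thus a homeomorphism. So the topology of the limit is determined by $(\ov\eg,\ov Z)$ alone.

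\medskip
\noindent{\bf Proof of Theorem \ref{main} (first part):} Match $v_{\lfloor pnt\rfloor}$ with the class of $\pi(t)$ for every $t\in[0,1]$, and match $\partial$ with the class of $\pi(0)$. By (\ref{basic}), the distortion of this correspondence tends to $0$, which gives the Gromov-Hausdorff convergence (\cite{BBI}, Theorem 7.3.25). The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow from $D\leq D^*\leq D^\circ$. The remaining one is the object of Section 4. \cq

Let $B_D(s,r)=\{t\in\Sc:D(s,t)\leq r\}$. The next statement, and its deduction from a moment bound by re-rooting, come from \cite{LG10}.

\begin{proposition}\label{balls}
Almost surely, for every $\gamma\in(0,4)$,
$$\sup_{s\in\Sc}\lambda(B_D(s,r))=O(r^\gamma)\qquad\hbox{as }r\to0.$$
\end{proposition}

\proof Let $U_0,\ldots,U_k$ be independent uniform variables on $[0,1]$, independent of everything else, and let $E_j$ be the edge of $M_n$ with index $I_j=\lfloor pnU_j\rfloor$. Re-root $M_n$ at $E_0$, oriented by a fair coin toss, and call the result $M'_n$. Exchanging the root edge with a second oriented edge is an involution on rooted $2p$-angulations with $n$ faces carrying such an edge and $k$ further marked edges. Hence $(M'_n,E_1,\ldots,E_k)$ has the same law as $(M_n,E_1,\ldots,E_k)$.

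The distance from the root vertex to $E_j$ is $V^n_{I_j}-1$ in $M_n$, and is within $2$ of $d_n(I_0,I_j)$ in $M'_n$. Passing to the limit, we find that $(D(U_0,U_j))_{1\leq j\leq k}$ and $(\ov Z_{U_j})_{1\leq j\leq k}$ have the same law. In particular,
\begin{equation}\label{moments}
E\Big[\int_\Sc\lambda(B_D(t,r))^k\,dt\Big]=E\big[\lambda(\{t:\ov Z_t\leq r\})^k\big].
\end{equation}
Let $m(r)=\sup_s\lambda(B_D(s,r))$. Since $B_D(s,r)\subset B_D(t,2r)$ for all $t\in B_D(s,r)$,
$$m(r)^{k+1}\leq\int_\Sc\lambda(B_D(t,2r))^k\,dt.$$
Choose $\gamma'\in(\gamma,4)$, and then $k$ such that $\gamma'k>\gamma(k+1)$. By (\ref{moments}) and Lemma \ref{nearmin} with exponent $\gamma'$, the series $\sum_j(2^{j\gamma}m(2^{-j}))^{k+1}$ has finite expectation. Its terms are therefore bounded a.s., and the result follows because $m$ is nondecreasing. \cq

\section{The key step}

We now prove the implication (i)$\Rightarrow$(iii) of Theorem \ref{main}. We work on the event of probability one where (\ref{basic}) and the conclusions of Lemmas \ref{crossing} and \ref{locmin} and of Propositions \ref{propD} and \ref{balls} hold. The whole section is then deterministic. The discrete maps enter only through the following separation lemma.

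\begin{lemma}\label{separation}
Let $s,t\in\Sc$ be distinct, with $D(s,t)=0$ and $z:=\ov Z_s>0$. Let $u\in[s,t]$ and $v\in[t,s]$, and assume that $\ov Z$ does not take the value $z$ on $\seg{\pi(u),\pi(v)}$. Then
$$D(s,u)\leq\ov Z_u-z\qquad\hbox{or}\qquad D(s,v)\leq\ov Z_v-z.$$
\end{lemma}

\proof As $\ov Z_t=z$, the points $u$ and $v$ differ from $s$ and $t$, so that $s\in(v,u)$ and $t\in(u,v)$. Set $i_n=\lfloor pns\rfloor$ and $j_n=\lfloor pnt\rfloor$, and take a geodesic of $M_n$ from $v_{i_n}$ to $v_{j_n}$. Its length is $o(n^{1/4})$. Since $z>0$, it avoids $\partial$ when $n$ is large.

Write down $i_n$, then the two indices that (M3) attaches to each edge of the geodesic, in the order of traversal, and finally $j_n$. Two consecutive entries of this list either represent the same vertex, or are an index and its successor in some order. After division by $pn$, the list starts in $(v,u)$ and ends in $(u,v)$ for large $n$. So it has consecutive entries $k_n,k'_n$ such that $k_n/(pn)\in[v,u]$ and $k'_n/(pn)\in[u,v]$. Along a subsequence, the same one of the two cases occurs for all $n$, and these ratios converge in $[0,1]$ to points $s'\in[v,u]$ and $t'\in[u,v]$. Both $v_{k_n}$ and $v_{k'_n}$ lie on the geodesic. Hence $D(s,s')=D(s,t')=0$, and $\ov Z_{s'}=\ov Z_{t'}=z$.

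If $v_{k_n}=v_{k'_n}$, then (M1) gives $\pi(s')=\pi(t')$ in the limit. By (\ref{arcs}), this point of label $z$ belongs to $\seg{\pi(u),\pi(v)}$, contrary to our assumption.

So one of $k_n,k'_n$ is the successor of the other. By (M2), $V^n\geq V^n_{k_n}-1$ between these indices, and thus $\ov Z\geq z$ on the subinterval of $[0,1]$ with endpoints $s'$ and $t'$. This interval meets both arcs $[v,u]$ and $[u,v]$, so it contains $u$ or $v$. If it contains $u$, then
$$D(s,u)=D(s',u)\leq D^\circ(s',u)=\ov Z_u-z,$$
and the other case is identical. \cq

\noindent{\bf Proof of Theorem \ref{main} (second part):} Suppose that $a=\pi(s)$ and $b=\pi(t)$ satisfy $D(a,b)=0$ and $D^\circ(a,b)>0$. Then $a\neq b$. The points $a$ and $b$ have the same label $z$, and $z>0$ because $D^\circ(a,b)\leq2z$. Feet will always be taken on $\seg{a,b}$.

\smallskip
\noindent{\it Step 1: We have $\ov Z\geq z$ on $\seg{a,b}$.} Let $c\in\seg{a,b}$ have label less than $z$. By (\ref{arcs}), $c=\pi(u)=\pi(v)$ for some $u\in[s,t]$ and $v\in[t,s]$. Lemma \ref{separation} then gives $D(a,c)\leq\ov Z_c-z<0$, which is absurd.

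\smallskip
\noindent{\it Step 2: There are an open subsegment $I$ of $\seg{a,b}$ on which $\ov Z>z$, and times $w_1\in[s,t]$ and $w_2\in[t,s]$ with labels less than $z$, such that the feet $c_1$ and $c_2$ of $\pi(w_1)$ and $\pi(w_2)$ belong to $I$.}

Assume first that $\ov Z>z$ on $\oseg{a,b}$, and take $I=\oseg{a,b}$. Choose a subarc $[s_1,t_1]$ of $[s,t]$ such that $\pi(s_1)=a$, $\pi(t_1)=b$, and $(s_1,t_1)$ contains no preimage of $a$ or $b$. If we had $\ov Z\geq z$ on this arc, it would avoid $0$ and we would get $D^\circ(s_1,t_1)=0$. So some $w_1\in(s_1,t_1)$ has label less than $z$. The foot of $\pi(w_1)$ lies in both $\pi([s_1,w_1])$ and $\pi([w_1,t_1])$, and is therefore neither $b$ nor $a$. We find $w_2$ in the same way.

Assume now that $\ov Z$ takes the value $z$ on $\oseg{a,b}$. Since $\ov Z$ is not constant on $\seg{a,b}$, the set $\{x\in\oseg{a,b}:\ov Z_x>z\}$ has a connected component $I=\oseg{c,c'}$ with $c\in\oseg{a,b}$. Then $\ov Z_c=z$, and $c$ is a local minimum along $\seg{a,b}$ by Step 1. Lemma \ref{locmin}, applied to $[s,t]$ and to $[t,s]$, provides $w_1$ and $w_2$.

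\smallskip
\noindent{\it Step 3: Conclusion.} The foot $c_1$ lies in both $\pi([s,w_1])$ and $\pi([w_1,t])$. So $w_1$ belongs to an arc $[\alpha_1,\beta_1]\subset[s,t]$ such that $\pi(\alpha_1)=\pi(\beta_1)=c_1$. Similarly, $w_2$ belongs to an arc $[\alpha_2,\beta_2]\subset[t,s]$ such that $\pi(\alpha_2)=\pi(\beta_2)=c_2$. For $i=1,2$, let
$$A_i=\{u\in[\alpha_i,\beta_i]:\ov Z>z\hbox{ on }\seg{c_i,\pi(u)}\}.$$
If $u\in A_1$ and $v\in A_2$, then $\ov Z>z$ on $\seg{\pi(u),c_1}\cup I\cup\seg{c_2,\pi(v)}$, which contains $\seg{\pi(u),\pi(v)}$. Lemma \ref{separation} thus applies to every pair in $A_1\times A_2$. If its first inequality fails for one $u\in A_1$, the second holds for every $v\in A_2$. Consequently, for $i=1$ or for $i=2$,
$$D(s,u)\leq\ov Z_u-z\qquad\hbox{for all }u\in A_i.$$
Since $\ov Z_{w_i}<z<\ov Z_{c_i}$, Lemma \ref{crossing} now yields $\lambda(B_D(s,5\ve))\geq\ve^{15/4}$ for all small dyadic $\ve$. This contradicts Proposition \ref{balls}, and Theorem \ref{main} is proved. \cq

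\section{Proof of the technical estimates}

The statements of Lemmas \ref{crossing} and \ref{locmin} are unchanged if we rotate the circle or add a constant to the labels. So we may prove them for $(\eg,Z)$. Likewise, Lemma \ref{nearmin} is a statement about the set $\{t:Z_t\leq\min Z+\ve\}$.

In all three proofs, we replace the excursion by a standard linear Brownian motion $X$ started at $0$. Define $d_X$ on $\R_+$ by the same formula as $d_g$. The quotient is again a real tree. Given $X$, let $Y$ be the continuous centered Gaussian process such that $Y_0=0$ and $Y_s-Y_t$ has variance $d_X(s,t)$. Given $X$, increments of $Y$ along segments that have at most one point in common are uncorrelated, and hence independent. Set $\F_t=\sigma(X_r,Y_r:r\leq t)$. The conditional law of $(Y_r)_{r\leq t}$ given $X$ depends only on $(X_r)_{r\leq t}$, and therefore
\begin{equation}\label{markov}
(X_{t+r}-X_t)_{r\geq0}\hbox{ is a Brownian motion independent of }\F_t.
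\end{equation}

\begin{lemma}\label{compare}
Let $0<q<q'<1$ and $T=q'-q$. The law of $(\eg_{q+t}-\eg_q,Z_{q+t}-Z_q)_{t\leq T}$ has a bounded density with respect to the law of $(X_t,Y_t)_{t\leq T}$.
\end{lemma}

\proof Let $f_t(x)=x(2\pi t^3)^{-1/2}e^{-x^2/2t}$ for $x>0$. By the classical formula for the marginals of the excursion (\cite{RY}, Chapter XII), the law of $(\eg_{q+t}-\eg_q)_{t\leq T}$ has density
$$2\sqrt{2\pi}\int_0^\infty f_q(x)\,\mathbf 1_{\{x+\min_{[0,T]}X>0\}}\,f_{1-q'}(x+X_T)\,dx$$
with respect to that of $(X_t)_{t\leq T}$. This is bounded, as $f_q$ is integrable and $f_{1-q'}$ is bounded. The conditional law of the second component given the first is the same for the two pairs. \cq

\noindent{\bf Proof of Lemma \ref{nearmin}:} Each visit near the minimum gives the labels a fair chance to go lower still, so there cannot be many such visits.

Cut $\Sc$ into three arcs of length $1/3$. By (R1) and Lemma \ref{compare} on $[1/3,2/3]$, it is enough to bound the moments of
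$$L=\lambda(\{t\in[0,1/3]:Y_t\leq\min\nolimits_{[0,1/3]}Y+\ve\})$$
for $\ve\leq1/2$. Let $\delta=(4-\gamma)/2$ and $h=\ve^4$. For $u\in[0,h)$, let $t_0<\cdots<t_m$ be the points of $(u+h\Z)\cap[0,1/3]$. Call $i\leq m$ {\it low} if $Y_{t_i}\leq\min_{j\leq m}Y_{t_j}+\ve$, and let $N_u$ be the number of low indices. Then $L\leq\int_0^hN_u\,du$, and so $E[L^k]\leq h^k\sup_uE[N_u^k]$.

For $i<m$, let $r_i$ be the time of the minimum of $X$ on $[t_i,t_{i+1}]$, and consider the $\F_{t_{i+1}}$-measurable event
$$S_i=\{X_{t_i}-X_{r_i}\leq\ve^{2+\delta},\ Y_{t_{i+1}}-Y_{r_i}<-3\ve\}.$$
The segment $\seg{\pi(r_i),\pi(t_{i+1})}$ meets $\pi([0,t_i])$ in at most one point. Hence, given $X$ and $\F_{t_i}$, the variable $Y_{t_{i+1}}-Y_{r_i}$ is centered Gaussian with variance $X_{t_{i+1}}-X_{r_i}\geq X_{t_{i+1}}-X_{t_i}$. By (\ref{markov}), scaling and the reflection principle,
\begin{align*}
P(S_i\mid\F_{t_i})&\geq P(X_1<-3)\,P\big(\min\nolimits_{[0,1]}X\geq-\ve^\delta,\ X_1\geq1\big)\\
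&=P(X_1<-3)\,P(1\leq X_1\leq1+2\ve^\delta)\ \geq\ c_0\,\ve^\delta
\end{align*}
for a constant $c_0>0$. Let $R$ be the event that $X_{t_i}-X_{r_i}\leq\ve^{2+\delta}$ and $Y_{r_i}-Y_{t_i}>\ve$ for some $i<m$. Given $X$, the variance of $Y_{r_i}-Y_{t_i}$ is $X_{t_i}-X_{r_i}$, so that $P(R)\leq h^{-1}\exp(-\ve^{-\delta}/2)$. Outside $R$, the event $S_i$ implies $Y_{t_{i+1}}<Y_{t_i}-2\ve$.

For $j\leq m$, let $J_j=\{i:j\leq i<m,\ Y_{t_i}\leq Y_{t_j}+\ve\}$, and put $N=\lceil\ve^{-2\delta}\rceil$. For fixed $j$, the event $\{i\in J_j\}$ belongs to $\F_{t_i}$. Conditioning successively at the first $N$ elements of $J_j$, we get
$$P(\#J_j\geq N\hbox{ and no }S_i\hbox{ with }i\in J_j\hbox{ occurs})\leq(1-c_0\ve^\delta)^N.$$
Now suppose that $N_u>N$ and that $R$ does not occur, and let $j$ be the first low index. All low indices less than $m$ are in $J_j$, so $\#J_j\geq N$. No $S_i$ with $i\in J_j$ occurs, since this would give $Y_{t_{i+1}}<Y_{t_j}-\ve$, whereas $j$ is low. Summing over the possible values of $j$, we obtain
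$$P(N_u>N)\leq h^{-1}\exp(-c_0\ve^{-\delta})+h^{-1}\exp(-\ve^{-\delta}/2).$$
As $N_u\leq h^{-1}$, it follows that $E[N_u^k]=O(\ve^{-2\delta k})$ uniformly in $u$. Hence $E[L^k]=O(\ve^{(4-2\delta)k})=O(\ve^{\gamma k})$. \cq

\noindent{\bf Proof of Lemma \ref{crossing}:} A visit to a given level starts a macroscopic subtree with probability of order $\ve^2$ at most, and there are only of order $\ve^{-1}$ levels to consider. So many visits must precede the one that does.

\smallskip
\noindent{\it Step 1: A first moment bound.} Let $\ve$ be of the form $2^{-k}$, and set $h=\ve^{17/4}$ and $t_i=ih$. For $y\in\ve\Z$, say that $i\geq0$ is {\it $y$-marked} if
$$Y_{t_i}\leq y+2\ve\qquad\hbox{and}\qquad Y\geq y\hbox{ on }\seg{\pi(0),\pi(t_i)}.$$
Say that $i$ is {\it $y$-early} if it is $y$-marked and fewer than $\ve^{-1/2}$ smaller indices are $y$-marked. Both events belong to $\F_{t_i}$, and for each $y$ there are at most $\ve^{-1/2}+1$ early indices. Fix an integer $\ell\geq1$. By (\ref{markov}), the event
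$$G_i=\{X\geq X_{t_i}-\ve^2\hbox{ on }[t_i,t_i+1/\ell]\}$$
is independent of $\F_{t_i}$, and its probability is $P(|X_{1/\ell}|\leq\ve^2)\leq\sqrt\ell\,\ve^2$. So the expected number of pairs $(y,i)$ such that $|y|\leq\ell$, $i$ is $y$-early and $G_i$ holds is at most
$$(2\ell\ve^{-1}+1)\,(\ve^{-1/2}+1)\,\sqrt\ell\,\ve^2=O(\ve^{1/2}).$$
By the Borel-Cantelli lemma, almost surely, for every $\ell$ and all small enough dyadic $\ve$:
\begin{quote}
$(*)$ if $|y|\leq\ell$, $i$ is $y$-marked and $G_i$ holds, then at least $\ve^{-1/2}$ indices $j<i$ are $y$-marked.
\end{quote}
By Lemma \ref{compare}, the same is true a.s., for all rationals $0<q<q'<1$, for the increments of $(\eg,Z)$ after time $q$ and the indices $i$ such that $t_i+1/\ell\leq q'$. The grid is now $t_i=q+ih$, the levels are the $y\in Z_q+\ve\Z$ with $|y-Z_q|\leq\ell$, and $\pi(q)$ replaces $\pi(0)$.

\smallskip
\noindent{\it Step 2: Application.} By (R1), applied to all rational rotations, we need only treat the case $0<\alpha<\beta<1$. Then $\eg\geq\eg_\alpha$ on $[\alpha,\beta]$. Fix $w\in(\alpha,\beta)$ with $Z_w<z$, and fix $z'\in(z,Z_c)$. Choose a rational $q\in(\alpha,w)$ such that $Z>z'$ on $[\alpha,q]$, and a rational $q'\in(w,1)$. Take $\ve$ so small that $z+3\ve<z'$ and that, on any time interval of length $h$, the oscillations of $Z$ and $\eg$ are at most $\ve$ and $\ve^2$ respectively. This is possible by H\"older continuity, because $17/4>4$.

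Let $y\in Z_q+\ve\Z$ satisfy $z+\ve<y\leq z+2\ve$, and let $x$ be the first point with label $y+\ve$ on the segment from $c$ to $\pi(w)$. This point is a descendant of $c$ and an ancestor of $\pi(w)$. Hence $x=\pi(s)$ for some $s\in[\alpha,w]$ such that $\eg\geq\eg_s$ on $[s,w]$. Since $Z_s<z'$, we have $s>q$. Since $Z_s>z>Z_w$ and $Z$ is continuous, there is an integer $\ell$, not depending on $\ve$, such that $w-s\geq2/\ell$ and $|y-Z_q|\leq\ell$.

Let $t_i$ be the first grid point not smaller than $s$. For small $\ve$ we have $t_i+1/\ell\leq w$. Also $\eg\geq\eg_s\geq\eg_{t_i}-\ve^2$ on $[t_i,w]$, so $G_i$ holds. Moreover $i$ is $y$-marked, because $Z_{t_i}\leq y+2\ve$ and $Z\geq y$ on the set
$$\pi([\alpha,q])\cup\seg{c,x}\cup\pi([s,t_i])\supset\seg{\pi(q),\pi(t_i)}.$$
By $(*)$, at least $\ve^{-1/2}$ indices $j<i$ are $y$-marked. For such an index and any $t\in[t_j,t_{j+1}]\subset[\alpha,\beta]$, we have $Z_t\leq y+3\ve\leq z+5\ve$, and $Z\geq y-\ve>z$ on the set
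$$\pi([\alpha,q])\cup\seg{\pi(q),\pi(t_j)}\cup\pi([t_j,t])\supset\seg{c,\pi(t)}.$$
Thus $t\in A$. These intervals have total length at least $\ve^{-1/2}h=\ve^{15/4}$. \cq

\noindent{\bf Proof of Lemma \ref{locmin}:} We begin with the pair $(X,Y)$. For $x\geq0$, let $\tau_x$ be the hitting time of $-x$ by $X$. The map $x\mapsto\pi(\tau_x)$ is an isometry onto a half-line of the tree, and we set $\varphi(x)=Y_{\tau_x}$. Enumerate the excursions of $X$ above its running minimum. Let the $i$-th one start from level $-x_i$, have height $H_i$ and reach this height at time $w_i$. The foot of $\pi(w_i)$ on the half-line is $\pi(\tau_{x_i})$. By It\^o's theorem (\cite{RY}, Chapter XII), the pairs $(x_i,H_i)$ form a Poisson point process with intensity $dx\,H^{-2}dH$. Given $X$, the process $\varphi$ is a standard Brownian motion, and the variables $Y_{w_i}-\varphi(x_i)$ are centered Gaussian with variances $H_i$, independent of each other and of $\varphi$. In particular, $\varphi$ is independent of the marked Poisson process $(x_i,H_i,Y_{w_i}-\varphi(x_i))$.

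Condition on $\varphi$. This function is constant on no interval, and it has countably many local minima, each being its unique minimum on some interval with rational endpoints. Let $x_0>0$ be one of them. Let $J$ be $(x_0,x_0+\eta)$ or $(x_0-\eta,x_0)$, where $\eta>0$ is rational and so small that $\varphi>\varphi(x_0)$ on $J$. The number of indices $i$ such that $x_i\in J$ and $Y_{w_i}<\varphi(x_0)$ is Poisson with mean
$$\int_Jdx\int_0^\infty\frac{dH}{H^2}\,P\big(\sqrt H\,\xi>\varphi(x)-\varphi(x_0)\big)=\frac12\int_J\frac{dx}{(\varphi(x)-\varphi(x_0))^2},$$
where $\xi$ is a standard Gaussian variable, over which the probability is taken. L\'evy's modulus of continuity gives $(\varphi(x)-\varphi(x_0))^2\leq3|x-x_0|\log(1/|x-x_0|)$ near $x_0$, so the integral diverges. Hence such indices exist almost surely, for all choices of $x_0$ and $J$ simultaneously. Note that this property involves only the path of $(X,Y)$ up to time $\tau_{x_0+\eta}$.

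Now fix $q\in(0,1)$. The segment from $\pi(q)$ to the root of $\T_\eg$ is parametrized in the same way, by the first times after $q$ at which $\eg$ hits $\eg_q-x$. For $x<\eg_q$, these times are less than $1$. Lemma \ref{compare}, applied on $[q,q']$ for all rational $q'\in(q,1)$, therefore gives the conclusion of the lemma for $s=q$ and $t=1$. It also shows that $Z$ is constant on no subsegment. By (R1), the same holds a.s. for all rational $s$ and $t$.

Finally, let $s$ and $t$ be arbitrary, and let $c\in\oseg{a,b}$. Choose an arc $[q,q']\subset[s,t]$ with rational endpoints close to $s$ and $t$. Then $\seg{\pi(q),\pi(q')}$ and $\seg{a,b}$ share an open subsegment containing $c$. A point whose foot on the first segment lies in this open subsegment has the same foot on the second one. After moving $c'$ closer to $c$ if necessary, the result for $(s,t)$ follows from the result for $(q,q')$. \cq

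\section{Hausdorff dimension}

The estimates obtained above also give the second result of \cite{LG07}.

\begin{theorem}
Almost surely, $(\T/\!\approx,D)$ has Hausdorff dimension $4$.
\end{theorem}

\proof Since $D\leq D^\circ$, the projection from $[0,1]$ onto $(\T/\!\approx,D)$ is H\"older continuous with every exponent less than $1/4$. The dimension is thus at most $4$. By Proposition \ref{balls}, the image of $\lambda$ under this projection is a probability measure that gives mass $O(r^\gamma)$ to sets of diameter $r$, uniformly, for every $\gamma<4$. By the mass distribution principle, the dimension is at least $4$. \cq

\end{document}
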